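\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\cqfd}{\hfill$\square$\medskip}

\title{A short proof of uniqueness for quadratic BSDEs with strongly convex generators in the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F.~Delbaen, Y.~Hu and A.~Richou (Discrete Contin. Dyn. Syst. 35:5273--5283, 2015) showed that a quadratic BSDE with a strongly convex generator is uniquely solvable under the critical exponential integrability. We derive their theorem from a single inequality, obtained by applying It\^o's formula twice. The proof uses neither a change of probability nor convex duality. We also give an example showing that the theorem fails if the generator is only convex.
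\end{abstract}

\section{Introduction}

The theory of nonlinear backward stochastic differential equations (BSDEs) goes back to Pardoux and Peng \cite{PP}. For generators of quadratic growth, Kobylanski \cite{Ko} solved the scalar equation with a bounded terminal condition. Briand and Hu \cite{BH06} then constructed solutions for terminal conditions having an exponential moment, and Barrieu and El Karoui \cite{BE} gave another construction.

This note deals with the equation
\begin{equation}\label{bsde}
Y_t=\xi-\int_t^T g(Z_s)\,ds+\int_t^T Z_s\,dW_s,\qquad 0\leqslant t\leqslant T,
\end{equation}
where $g$ is convex, $0\leqslant g(z)\leqslant C_1+\frac{\gamma}{2}\abs{z}^2$, and $\xi^+$ and $e^{-\gamma\xi}$ are integrable. For convex generators, uniqueness was obtained by Briand and Hu \cite{BH08} among solutions with exponential moments of every order, and by Delbaen, Hu and Richou \cite{DHR11} with a moment of some order $p>\gamma$ for $Y^-$. The latter authors reached the critical order $p=\gamma$ in \cite[Theorem 4.1]{DHR15}: if $g$ is strongly convex, exactly one solution has $Y$ and $e^{-\gamma Y}$ of class (D).

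Their proof selects a process $q\in\partial g(Z)$ and compares two solutions under the probability whose density is the stochastic exponential of $q$. Most of the work goes into showing that this exponential is uniformly integrable. That step combines a refined de la Vall\'ee-Poussin lemma, two pairs of conjugate Young functions and an entropy computation. Wang, Zhang and Fan \cite{WZF} extend the theorem to certain non-convex generators with the same tools, and we know of no earlier proof that avoids them.

Our aim is to prove the theorem without this step. We start from the $\theta$-method of \cite{BH08}: if $Y$ and $Y'$ are solutions, then $Y-\lambda(Y'-Y)$ is a supersolution for every $\lambda\geqslant0$. In the critical case one has no control of the exponential of this process. We therefore replace $Y'-Y$ by a concave function $R$ of it such that $R\leqslant1$. Strong convexity absorbs the additional It\^o term, so $Y-\lambda R$ is still a supersolution, and now
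$$e^{-\gamma(Y-\lambda R)}\leqslant e^{\gamma\lambda}e^{-\gamma Y}$$
is of class (D). The usual lower bound for supersolutions then applies, and uniqueness follows by sending $\lambda$ to infinity. The exponential that defines $R$ already appears in \cite{DHR15}, where it is used after the change of probability. The new point is to insert it into the $\theta$-method.

The same inequality yields existence, starting from Kobylanski's theorem for bounded $\xi$. This is the only result on BSDEs that we use. The role of strong convexity was left open in \cite{DHR15}, and the question is Problem 5.4 of Fan, Hu and Tang \cite{FHT}. We show by an example that this assumption cannot be dropped.

Section 2 proves the inequality. Sections 3 and 4 deduce existence and uniqueness, and can be read in either order. Section 5 contains the example and plays no part in the proof.

We end the introduction with some notation. We fix $T>0$ and a $d$-dimensional Brownian motion $W$ on a complete probability space $(\Omega,\F,\P)$, with augmented natural filtration $(\F_t)$. Martingales are taken in their continuous versions. A terminal condition is any real $\F_T$-measurable random variable. A solution of (\ref{bsde}) is a predictable pair $(Y,Z)$ with values in $\R\times\R^{1\times d}$ such that, almost surely, $Y$ is continuous, $\int_0^T(\abs{Z_s}^2+\abs{g(Z_s)})\,ds<\infty$ and (\ref{bsde}) holds. Thus $dY_t=g(Z_t)\,dt-Z_t\,dW_t$. A process $X$ is of class (D) if the variables $X_\tau$, for $\tau\leqslant T$ a stopping time, are uniformly integrable. Finally, $\partial g(z)$ is the set of $q\in\R^d$ such that $g(z+h)\geqslant g(z)+hq$ for all $h$. It is nonempty because $g$ is finite and convex.

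\section{An inequality for pairs of solutions}

The hypotheses are those of \cite{DHR15}.

\paragraph{Assumption A.} For some constants $\gamma>0$ and $C_1\geqslant0$:
\begin{enumerate}
\item $\xi^+$ and $e^{-\gamma\xi}$ are integrable;
\item $g$ is convex, $g(0)=0$, and $0\leqslant g(z)\leqslant C_1+\frac\gamma2\abs{z}^2$ for all $z$.
\end{enumerate}

\paragraph{Assumption B.} For some constants $\varepsilon>0$ and $C_2\geqslant0$,
$$g(z')-g(z)-(z'-z)q\geqslant\frac\varepsilon2\abs{z'-z}^2-C_2\qquad\text{for all $z,z'$ and all $q\in\partial g(z)$.}$$

\begin{prop}\label{key}
Suppose that A.2 and B hold. Let $(Y,Z)$ and $(Y',Z')$ solve (\ref{bsde}) with terminal conditions $\xi$ and $\xi'$, and let $e^{-\gamma Y}$ be of class (D). For $\eta\in(0,1]$, put
$$R_t=1-\exp\Big(-\eta\varepsilon\big(Y'_t-Y_t-\eta C_2(T-t)\big)\Big).$$
Then, for every $\lambda\geqslant0$,
\begin{equation}\label{main}
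\lambda R_t-Y_t\leqslant C_1T+\frac1\gamma\ln\E\big[e^{\gamma(\lambda R_T-\xi)}\,\big|\,\F_t\big],\qquad 0\leqslant t\leqslant T.
\end{equation}
\end{prop}

\paragraph{Proof of Proposition \ref{key}.}
The left-hand side in B is nonnegative, so B remains true when its right-hand side is multiplied by $\eta$. In other words, for $q\in\partial g(z)$,
$$G(z,z'):=g(z')-g(z)-\frac{\eta\varepsilon}2\abs{z'-z}^2+\eta C_2\geqslant(z'-z)q.$$
Hence, for all $z,z'$ and all $\mu\geqslant0$,
\begin{equation}\label{convex}
g(z)-\mu G(z,z')\leqslant g(z)-\mu(z'-z)q\leqslant g\big(z-\mu(z'-z)\big).
\end{equation}
By It\^o's formula,
$$dR_t=\eta\varepsilon(1-R_t)\big(G(Z_t,Z'_t)\,dt-(Z'_t-Z_t)\,dW_t\big).$$
Set $U=Y-\lambda R$, $\mu=\lambda\eta\varepsilon(1-R)\geqslant0$ and $V=Z-\mu(Z'-Z)$. Then $dU_t=b_t\,dt-V_t\,dW_t$ where, by (\ref{convex}) and A.2,
$$b_t=g(Z_t)-\mu_tG(Z_t,Z'_t)\leqslant g(V_t)\leqslant C_1+\frac\gamma2\abs{V_t}^2.$$
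By It\^o's formula again, $X_t=e^{\gamma(C_1t-U_t)}$ satisfies
$$dX_t=\gamma X_t\Big(C_1+\frac\gamma2\abs{V_t}^2-b_t\Big)dt+\gamma X_tV_t\,dW_t,$$
so it is a local submartingale. Since $R\leqslant1$, we have $0<X\leqslant e^{\gamma(C_1T+\lambda)}e^{-\gamma Y}$. Thus $X$ is of class (D), and is therefore a submartingale. Taking logarithms in $X_t\leqslant\E[X_T|\F_t]$ gives (\ref{main}).
\cqfd

\section{An existence result}

We use the following case of \cite[Theorem 2.3]{Ko}: if $g$ is continuous, $\abs{g(z)}\leqslant C(1+\abs z^2)$ and $\xi$ is bounded, then (\ref{bsde}) has a solution with $Y$ bounded and $\E\int_0^T\abs{Z_s}^2ds<\infty$.

\begin{thm}\label{existence}
Under A and B, the BSDE (\ref{bsde}) has a solution $(Y,Z)$ with $Y$ and $e^{-\gamma Y}$ of class (D).
\end{thm}

\paragraph{Proof of Theorem \ref{existence}.}
Let $(Y^n,Z^n)$ be such a bounded solution for the terminal condition $\xi_n=(-n)\vee(\xi\wedge n)$. Put
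$$M_t=\E[\xi^+|\F_t],\qquad L_t=C_1T+\frac1\gamma\ln\E[e^{\gamma\xi^-}|\F_t],\qquad K=M+L.$$
The processes $M$ and $L$ are continuous and nonnegative. From (\ref{main}) with $\lambda=0$, and from $g\geqslant0$, we get
\begin{equation}\label{bounds}
-L\leqslant Y^n\leqslant M.
\end{equation}

\emph{Convergence of $Y^n$.} Fix $\eta\in(0,1]$, and let $R^{n,m}$ be the process $R$ of the pair $(Y,Y')=(Y^n,Y^m)$. By (\ref{main}) and (\ref{bounds}),
$$\lambda R^{n,m}_t\leqslant M_t+C_1T+\frac1\gamma\ln\E\big[e^{\gamma(\lambda R_T^{n,m}+\xi^-)}\,\big|\,\F_t\big].$$
Here $R_T^{n,m}\leqslant1$, and $R_T^{n,m}=0$ as soon as $n,m\geqslant\abs\xi$. By dominated convergence and Doob's maximal inequality, the right-hand side tends to $K_t$ as $n,m\to\infty$, uniformly in $t$ in probability. So, for all $\delta,\lambda>0$,
$$\limsup_{n,m\to\infty}\P\big(\sup\nolimits_tR^{n,m}_t>\delta\big)\leqslant\P\big(\sup\nolimits_tK_t\geqslant\lambda\delta\big).$$
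Letting $\lambda\to\infty$ shows that the left-hand side is zero. With $\delta=1-e^{-\varepsilon\eta^2}$, this gives
$$\P\big(\sup\nolimits_t(Y^m_t-Y^n_t)>\eta(1+C_2T)\big)\longrightarrow0.$$
As $\eta$ is arbitrary and $n,m$ can be exchanged, $Y^n$ converges uniformly in probability to a continuous adapted process $Y$. It satisfies $Y_T=\xi$ and $-L\leqslant Y\leqslant M$. Since $M$ and $e^{\gamma L}$ are martingales on $[0,T]$, both $e^{-\gamma Y}$ and $Y$ are of class (D).

\emph{Convergence of $Z^n$.} For $k>K_0$, let $\tau=\inf\{t:K_t\geqslant k\}\wedge T$, so that $\abs{Y^n}\leqslant k$ on $[0,\tau]$. On this interval the drift of $(Y^n+k)^2$ is at least $\abs{Z^n}^2$, whence $\E\int_0^\tau\abs{Z^n_s}^2ds\leqslant4k^2$. It follows that
$$A_n:=\int_0^\tau g(Z^n_s)\,ds=Y^n_\tau-Y^n_0+\int_0^\tau Z^n_s\,dW_s$$
is bounded in $L^2$. The variables $\Delta_{n,m}=\sup_{t\leqslant\tau}\abs{Y^n_t-Y^m_t}\leqslant2k$ tend to $0$ in $L^2$. It\^o's formula for $(Y^n-Y^m)^2$ now gives
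$$\E\int_0^\tau\abs{Z^n_s-Z^m_s}^2ds\leqslant\E\big[\Delta_{n,m}^2+2\Delta_{n,m}(A_n+A_m)\big]\longrightarrow0.$$
Since $\P(\tau<T)\to0$ as $k\to\infty$, there is a predictable $Z$ such that $Z^n\to Z$ in $L^2(0,T)$, in probability. Then $g(Z^n)\to g(Z)$ in $L^1(0,T)$, in probability, because $g$ is continuous with quadratic growth. We can therefore pass to the limit in (\ref{bsde}).
\cqfd

\begin{rem}
Existence holds without B, see \cite[Theorem 2.1]{DHR15}. We included the proof above so that Theorem \ref{uniqueness} does not rest on that result. The localization comes from \cite{BH06}. The $\theta$-method was used for stability in \cite{BH08} and for existence in \cite{HTW}. The passage from $Y^n$ to $Z^n$ is a standard argument, in the spirit of \cite{BP,BE}.
\end{rem}

\section{The uniqueness result}

We now obtain \cite[Theorem 4.1]{DHR15}, together with a comparison statement in which nothing is required of the second solution.

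\begin{thm}\label{uniqueness}
Under A and B, the BSDE (\ref{bsde}) has exactly one solution $(Y,Z)$ with $e^{-\gamma Y}$ of class (D), and $Y$ is of class (D) as well. Moreover, $Y'\leqslant Y$ for every solution $(Y',Z')$ with a terminal condition $\xi'\leqslant\xi$.
\end{thm}

\paragraph{Proof of Theorem \ref{uniqueness}.}
Theorem \ref{existence} provides a solution with both class (D) properties. Let $(Y,Z)$ be any solution with $e^{-\gamma Y}$ of class (D), and let $(Y',Z')$ be a solution with terminal condition $\xi'\leqslant\xi$. Then $R_T\leqslant0$, and (\ref{main}) gives
$$\lambda R_t\leqslant Y_t+C_1T+\frac1\gamma\ln\E[e^{-\gamma\xi}|\F_t].$$
The right-hand side is finite and does not depend on $\lambda$. Letting $\lambda\to\infty$, we find $R_t\leqslant0$, that is, $Y'_t-Y_t\leqslant\eta C_2(T-t)$. Letting $\eta\to0$, we find $Y'\leqslant Y$.

If $\xi'=\xi$ and $e^{-\gamma Y'}$ is also of class (D), the two solutions can be exchanged, so $Y=Y'$. The quadratic variation $\int_0^T\abs{Z_s-Z'_s}^2ds$ of $Y-Y'$ then vanishes.
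\cqfd

\section{A counterexample without strong convexity}

Hitting times of a Brownian motion with drift were used in \cite{AIP} to produce several solutions of a purely quadratic BSDE, and strict local martingales were used for a similar purpose in \cite{Xing}. With a piecewise linear generator, such a hitting time gives two solutions inside the critical class.

\begin{prop}\label{example}
Let $d=1$. There are $g$ and $\xi$ satisfying A with $\gamma=1$ and $C_1=0$ for which (\ref{bsde}) has two solutions $(Y,Z)$ and $(Y',Z')$ such that $Y_0\neq Y'_0$, and $e^{\abs Y}$ and $e^{\abs{Y'}}$ are of class (D).
\end{prop}

\paragraph{Proof of Proposition \ref{example}.}
Let $S=\{0,1,2,4,8,\dots\}$ and
$$g(z)=\max_{p\in S}\Big(pz-\frac{p^2}2\Big)=\frac{z^2}2-\frac{\operatorname{dist}(z,S)^2}2.$$
This function is convex and $0\leqslant g(z)\leqslant z^2/2$. For $p\in S$, we have $g(p)=p^2/2$ and $g(3p/4)=p^2/4$.

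Let $q_t=2^j$ for $T(1-2^{-j})\leqslant t<T(1-2^{-j-1})$, $j\geqslant0$. The function $a(t)=\int_0^tq_s^2\,ds$ is an increasing bijection from $[0,T)$ onto $[0,\infty)$, and $\int_0^tq_s\,dW_s=B_{a(t)}$ for a Brownian motion $B$. The first zero $\sigma$ of $u\mapsto1+B_u-u$ is finite, with the inverse Gaussian density $(2\pi u^3)^{-1/2}e^{-(1-u)^2/(2u)}$. Thus $\tau=a^{-1}(\sigma)$ is a stopping time and $\tau<T$. Put
$$Z_t=q_t\mathbf 1_{\{t\leqslant\tau\}},\qquad H_t=1+\int_0^tZ_s\,dW_s-\int_0^tZ_s^2\,ds,$$
so that $H\geqslant0$ and $H_T=0$. Define
$$Y_t=\frac12\int_0^tZ_s^2\,ds-\int_0^tZ_s\,dW_s,\qquad Y'=Y+\frac H4,\qquad Z'=\frac34Z.$$
Since $Z$ takes its values in $S$, we have $g(Z)=Z^2/2$ and $g(Z')=Z^2/4$. Hence both pairs solve (\ref{bsde}) with $\xi=1-\sigma/2$, while $Y_0=0$ and $Y'_0=1/4$.

It remains to check the integrability. The process $e^{-Y}$ is a positive local martingale starting from $1$, and
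$$\E[e^{-\xi}]=\E[e^{\sigma/2-1}]=\int_0^\infty(2\pi u^3)^{-1/2}e^{-1/(2u)}\,du=1.$$
So it is a martingale on $[0,T]$, hence of class (D). Finally,
$$Y_t\leqslant Y'_t=1-\frac34H_t-\frac12\int_0^tZ_s^2\,ds\leqslant1.$$
In particular $\xi\leqslant1$, and both $e^{\abs Y}$ and $e^{\abs{Y'}}$ are bounded by $e^2e^{-Y}$.
\cqfd

Changing the signs of $Y$, $Y'$ and $\xi$ puts the example in the setting of \cite[Problem 5.4]{FHT}, which therefore has a negative answer.

\end{document}
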